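\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\title{Phase Retrieval: A Short Proof of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eldar and Mendelson proved that subgaussian quadratic measurements are stable on an arbitrary set $T\subset\R^n$, up to an error governed by the Gaussian widths of the normalized sums and differences of points of $T$. Their argument rests on a chaining theorem for product processes. We give a short proof of their stability theorem, in a two-sided form and with a better dependence on the probability parameter. The only result quoted is Talagrand's comparison theorem for subgaussian processes. The increments of the product process are merely subexponential, but they become subgaussian after division by one random variable, the empirical radius of the indexing set. That radius is in turn controlled by the diagonal of the same process.
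\end{abstract}

\section{Introduction}

In real phase retrieval, an unknown vector $x$ in a known set $T\subset\R^n$ is observed through
\begin{equation}\label{eq:meas}
y_i=|\inr{a_i,x}|^2,\quad i=1,\ldots,N.
\end{equation}
The data can determine $x$ only up to sign. Beyond uniqueness \cite{BCE} and efficient recovery \cite{CSV}, one would like to know when inputs that are far apart, modulo sign, produce data that are far apart.

Eldar and Mendelson \cite[Theorem 2.4]{EM} answered this question for every set $T$ and every isotropic subgaussian ensemble. They reduced it to a uniform estimate on the averages
\begin{equation}\label{eq:avg}
\frac1N\sum_{i=1}^N|\inr{a_i,v}\inr{a_i,w}|,
\end{equation}
which they took from Mendelson's work on product processes (see \cite{Men12,Men16}). All the difficulty lies in that estimate. The increments of \eqref{eq:avg} have exponential rather than Gaussian tails, so the theory of subgaussian processes does not apply to them directly.

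Two other routes to the estimate are available. Both remove the absolute value by symmetrization and contraction, and then pass from products to squares by polarization. The first treats the process of squares by a chaining argument designed for it, as in Klartag and Mendelson \cite{KM}, Mendelson, Pajor and Tomczak-Jaegermann \cite{MPT}, Dirksen \cite{Dir} and Bednorz \cite{Bed}. The second, the simplest that we know, uses the matrix deviation inequality of Liaw, Mehrabian, Plan and Vershynin \cite{LMPV}. Following Schechtman \cite{Sch}, these authors prove by a sequence of Bernstein estimates that $\|Ax\|_2-\sqrt N\|x\|_2$ has subgaussian increments, where $A$ has rows $a_i$. They then apply Talagrand's comparison theorem. All of these proofs depend on the majorizing measures theorem \cite{Tal87}.

If a uniform stability constant for large $N$ is all that is wanted, one may instead use the small-ball method \cite{KoM}; see also Huang and Li \cite{HL} for a more direct treatment of stability under further assumptions on the ensemble. The theorem of \cite{EM} is more precise than a statement of that kind: its main term is the exact mean of \eqref{eq:avg}, for each pair of inputs.

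Here we prove the full theorem by working with \eqref{eq:avg} itself. We center the sum and divide it by
$$
R=\Big(N+\sup_v\|Av\|_2^2\Big)^{1/2}.
$$
An elementary inequality for scalar random variables shows that the quotient has subgaussian increments. Since $R$ does not depend on the index, it factors out of the supremum, and the comparison theorem bounds the process by a multiple of $R$. Taking $v=w$ bounds $R$ by the process, and the proof is over. No symmetrization, contraction, polarization, matrix deviation inequality or special chaining argument is needed.

Several ingredients are borrowed. The plan of verifying subgaussian increments and then quoting Talagrand is that of \cite{Sch,LMPV}. The use of Bernstein's inequality for moderate deviations and of the Cauchy--Schwarz inequality for large ones appears, inside the chain, in \cite{MPT,Dir,Bed}. Abdalla and Vershynin \cite{AV} chain on an event on which an empirical radius is bounded, and they obtain that event from a matrix deviation inequality. Closing an estimate by a quadratic inequality is a device of Rudelson \cite{Rud}, also used in \cite{Dir}. The step we have not seen elsewhere is to divide by $R$ at the outset, which reduces the problem to Lemma~\ref{lem:scalar}.

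Section~\ref{sec:main} contains the statements and Section~\ref{sec:stab} the complete proof. Section~\ref{sec:noise} comments on noisy data, and Section~\ref{sec:linear} on linear measurements. Neither is used in the proof. Numbered references to \cite{EM} are to the arXiv version of November 2012.

We write $G$ for a standard Gaussian vector of the appropriate dimension. For a bounded set $V$ in a Euclidean space,
$$
\ell(V)=\E\sup_{v\in V}|\inr{G,v}|,\qquad d(V)=\sup_{v\in V}\|v\|_2 .
$$
The norm $\|X\|_{\psi_2}$ is the infimum of all $b>0$ with $\E\exp(X^2/b^2)\le2$.

\section{Problem Formulation and Main Results}\label{sec:main}

Let $A$ be the $N\times n$ matrix with rows $a_1,\ldots,a_N$, and let $\phi$ square each coordinate of a vector. Then \eqref{eq:meas} reads $y=\phi(Ax)$.

\subsection{Assumptions on $x$ and $a$}

The set $T$ is arbitrary. To exclude an empty statement, we suppose that it contains two points $s\ne\pm t$. The rows $a_i$ are independent copies of a random vector $a$ of the following kind.

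\begin{Definition}
Let $L\ge1$. A random vector $a$ in $\R^n$ is isotropic and $L$-subgaussian if, for all unit vectors $v$ and all $u\ge1$,
$$
\E\inr{a,v}^2=1\quad\text{and}\quad Pr(|\inr{a,v}|\ge Lu)\le2e^{-u^2/2}.
$$
\end{Definition}

The tail bound is automatic for $0<u<1$, where its right-hand side exceeds $1$.

\subsection{Stability Results}

As in \cite{EM}, put
$$
T_\pm=\left\{\frac{s\pm t}{\|s\pm t\|_2}\ :\ s,t\in T,\ s\pm t\ne0\right\},
$$
$$
E=\max\Big\{\E\sup_{v\in T_-}\inr{G,v},\ \E\sup_{w\in T_+}\inr{G,w}\Big\},
\qquad
\rho_{T,N}=\frac{E}{\sqrt N}+\frac{E^2}{N},
$$
and, for nonzero $v$ and $w$,
$$
\kappa(v,w)=\frac{\E|\inr{a,v}\inr{a,w}|}{\|v\|_2\|w\|_2}.
$$

\begin{Theorem}\label{thm:main}
Let $a$ be isotropic and $L$-subgaussian, and let $u\ge2$. With probability at least $1-\exp(-u^2E^2)$, all $s,t\in T$ with $s\ne\pm t$ satisfy
$$
\left|\frac{\|\phi(As)-\phi(At)\|_1}{N\|s-t\|_2\|s+t\|_2}-\kappa(s-t,s+t)\right|
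\le c\left(\frac{uE}{\sqrt N}+\frac{u^2E^2}{N}\right),
$$
where $c\ge1$ depends only on $L$. In particular, on the same event,
\begin{equation}\label{eq:EM}
\frac1N\|\phi(As)-\phi(At)\|_1\ge\|s-t\|_2\|s+t\|_2\big(\kappa(s-t,s+t)-cu^2\rho_{T,N}\big).
\end{equation}
\end{Theorem}

This contains Theorem 2.4 of \cite{EM}, which asserts \eqref{eq:EM} with $u^3$ in place of $u^2$ and with probability $1-2\exp(-c'u^2\min\{N,E^2\})$. The factor $1/N$ is absent from the statement printed there, and dropping it only weakens \eqref{eq:EM}. For $s=\pm t$ there is nothing to prove.

\subsection{Technical Tool}

Theorem~\ref{thm:main} is a special case of the next estimate. It takes the place of the product theorem quoted in \cite{EM}, and we prove it below.

\begin{Theorem}\label{thm:product}
Let $a$ be isotropic and $L$-subgaussian, let $U$ be a nonempty subset of the Euclidean unit ball, and let $r\ge1$. Set $\lambda=c_0L^2(\ell(U)+r)$, where $c_0$ is a suitable absolute constant. With probability at least $1-e^{-r^2}$,
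$$
\sup_{v,w\in U}\left|\frac1N\sum_{i=1}^N|\inr{a_i,v}\inr{a_i,w}|-\E|\inr{a,v}\inr{a,w}|\right|
\le\frac{\sqrt2\,\lambda}{\sqrt N}+\frac{\lambda^2}{N}.
$$
\end{Theorem}

The one result that we quote is the standard comparison theorem for subgaussian processes.

\begin{Theorem}[Talagrand]\label{thm:tal}
Let $V\subset\R^m$ be bounded, with $0\in V$. Let $(W_v)_{v\in V}$ be a real random process with continuous paths, such that $W_0=0$ and
$$
\|W_v-W_{v'}\|_{\psi_2}\le b\|v-v'\|_2\quad\text{for all }v,v'\in V.
$$
Then for $r\ge1$, with probability at least $1-e^{-r^2}$,
$$
\sup_{v\in V}|W_v|\le Cb\big(\ell(V)+r\,d(V)\big),
$$
where $C$ is an absolute constant.
\end{Theorem}

This is the majorizing measures theorem \cite{Tal87} combined with the usual tail bound for subgaussian processes (\cite[Theorem 2.2.27]{Tal14} or \cite[Theorem 3.2]{Dir}). It is the same input as in \cite{LMPV}. The process is not required to be centered.

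\section{Stability Results}\label{sec:stab}

\subsection{Preliminaries: A Scalar Inequality}

If $Pr(|X|>bx)\le2e^{-x^2}$ for all $x>0$, then $\E e^{X^2/3b^2}\le1+\int_0^\infty2e^{z}e^{-3z}\,dz=2$, so $\|X\|_{\psi_2}\le\sqrt3\,b$. In particular,
\begin{equation}\label{eq:K}
\|\inr{a,v}\|_{\psi_2}\le K\|v\|_2\quad\text{for all }v\in\R^n,\qquad\text{where }K=\sqrt6\,L.
\end{equation}

\begin{Lemma}\label{lem:scalar}
Let $X,Y$ be random variables, possibly dependent, with $\|X\|_{\psi_2}\le1$ and $\|Y\|_{\psi_2}\le1$. Let $(X_i,Y_i)_{i=1}^N$ be independent copies of $(X,Y)$, and set $S=\sum_{i=1}^N(X_iY_i-\E XY)$. Then
$$
\left\|\frac{S}{\big(N+\sum_iY_i^2\big)^{1/2}}\right\|_{\psi_2}\le2\sqrt3 .
$$
\end{Lemma}

\proof
It is enough to show that the event $|S|>2x(N+\sum_iY_i^2)^{1/2}$ has probability at most $2e^{-x^2}$. Put $\xi=XY$. Since $|\xi|\le(X^2+Y^2)/2$, convexity gives $\E e^{|\xi|}\le2$, and hence $|\E\xi|\le1$.

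Suppose that $x\le\sqrt N$. For $|\theta|\le1$, the power series of the exponential gives
$$
\E e^{\theta\xi}\le1+\theta\,\E\xi+\theta^2\,\E(e^{|\xi|}-1)\le e^{\theta\E\xi+\theta^2}.
$$
Thus $\E e^{\theta S}\le e^{N\theta^2}$. Markov's inequality with $\theta=\pm x/\sqrt N$ yields $Pr(|S|>2x\sqrt N)\le2e^{-x^2}$.

Suppose that $x>\sqrt N$. By the Cauchy--Schwarz inequality,
$$
|S|\le N+\sum_i|X_iY_i|\le\Big(N+\sum_iX_i^2\Big)^{1/2}\Big(N+\sum_iY_i^2\Big)^{1/2}.
$$
So the event forces $N+\sum_iX_i^2>4x^2$. As $\E\exp(\sum_iX_i^2)\le2^N$, this has probability at most $2^Ne^{N-4x^2}\le e^{-x^2}$.
\endproof

\subsection{Proof of Theorem~\ref{thm:product}}

Adding the origin to $U$ does not change $\ell(U)$, so assume that $0\in U$. Write $f_v=|\inr{\cdot,v}|$ and
$$
Z(v,w)=\sum_{i=1}^N\big(f_v(a_i)f_w(a_i)-\E f_v(a)f_w(a)\big),
$$
$$
M=\sup_{v,w\in U}|Z(v,w)|,\qquad R^2=N+\sup_{v\in U}\|Av\|_2^2 .
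$$
Both $M$ and $R$ are finite, because $U$ is bounded.

Fix $v,v',w\in U$ with $v\ne v'$, and take
$$
X=\frac{f_v(a)-f_{v'}(a)}{K\|v-v'\|_2},\qquad Y=\frac{f_w(a)}{K}.
$$
By \eqref{eq:K} and the inequality $|f_v-f_{v'}|\le f_{v-v'}$, both have $\psi_2$ norm at most $1$. Moreover, $N+\sum_iY_i^2\le R^2$ pointwise, since $K\ge1$. Lemma~\ref{lem:scalar} therefore gives
$$
\left\|\frac{Z(v,w)}{R}-\frac{Z(v',w)}{R}\right\|_{\psi_2}\le2\sqrt3\,K^2\|v-v'\|_2 .
$$
By symmetry the same bound holds in the second variable. The triangle inequality then shows that $Z/R$, indexed by $U\times U\subset\R^{2n}$, satisfies the hypothesis of Theorem~\ref{thm:tal} with $b=5K^2=30L^2$. Its paths are continuous, $Z(0,0)=0$, $\ell(U\times U)\le2\ell(U)$ and $d(U\times U)\le\sqrt2$. Hence, taking $c_0=60C$, with probability at least $1-e^{-r^2}$,
\begin{equation}\label{eq:MR}
M\le\lambda R .
\end{equation}

On the other hand, isotropy gives $\|Av\|_2^2=N\|v\|_2^2+Z(v,v)$, so that always
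\begin{equation}\label{eq:RM}
R^2\le2N+M .
\end{equation}
Together, \eqref{eq:MR} and \eqref{eq:RM} give $M^2\le\lambda^2(2N+M)$. It follows that $M\le\lambda\sqrt{2N}+\lambda^2$, and it remains to divide by $N$.
\endproof

\subsection{Proof of Theorem~\ref{thm:main}}

Let $U=T_-\cup T_+$. The set $T_-$ is symmetric and contains a unit vector, so $\sqrt{2/\pi}\le\ell(T_-)\le E$. For a fixed $w_0\in T_+$,
$$
\ell(T_+)\le\E\sup_{w,w'\in T_+}\inr{G,w-w'}+\E|\inr{G,w_0}|\le2E+\sqrt{2/\pi}\le3E .
$$
Thus $\ell(U)\le4E$. Apply Theorem~\ref{thm:product} with $r=uE\ge1$, so that $\lambda\le3c_0L^2uE$.

Given $s\ne\pm t$ in $T$, let $v=(s-t)/\|s-t\|_2$ and $w=(s+t)/\|s+t\|_2$. Both belong to $U$. Factoring a difference of squares, as in \cite{EM},
$$
\frac{\|\phi(As)-\phi(At)\|_1}{N\|s-t\|_2\|s+t\|_2}=\frac1N\sum_{i=1}^N|\inr{a_i,v}\inr{a_i,w}| .
$$
The mean of the right-hand side is $\kappa(s-t,s+t)$, and the theorem follows.
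\endproof

\subsection{Examples}

\begin{Corollary}\label{cor:stable}
Suppose that $\kappa(s-t,s+t)\ge\kappa_0>0$ for all $s\ne\pm t$ in $T$, and let $c$ be as in Theorem~\ref{thm:main}. If $N\ge64c^2E^2/\kappa_0^2$, then with probability at least $1-\exp(-\kappa_0^2N/(16c^2))$,
$$
\frac1N\|\phi(As)-\phi(At)\|_1\ge\frac{\kappa_0}2\|s-t\|_2\|s+t\|_2\quad\text{for all }s,t\in T .
$$
\end{Corollary}

\proof
Take $u=\kappa_0\sqrt N/(4cE)\ge2$. Isotropy and the Cauchy--Schwarz inequality give $\kappa_0\le1$, so the error in Theorem~\ref{thm:main} is at most $\kappa_0/4+\kappa_0/16$.
\endproof

Up to absolute constants, $E^2$ is at most $n$ for the whole space, $k\log(en/k)$ for $k$-sparse vectors, and $\log|T|$ for a finite set \cite[Section 3.3]{EM}. The corollary thus returns the sample sizes found there.

\section{Noisy Measurements}\label{sec:noise}

Let $y=\phi(Ax_0)+\eta$ with $x_0\in T$. On the event of Corollary~\ref{cor:stable}, the triangle inequality shows that every $\hat x\in T$ with $\|y-\phi(A\hat x)\|_1\le\|\eta\|_1$ satisfies
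$$
\|\hat x-x_0\|_2\|\hat x+x_0\|_2\le\frac{4\|\eta\|_1}{\kappa_0N}.
$$

There is also a separate statement on random noise, Theorem 2.7 of \cite{EM}. We do not reprove it, because it fails in the form given in the arXiv version. It concerns any $\hat x\in T$ for which
\begin{equation}\label{eq:good}
\frac1N\sum_{i=1}^N\big|\inr{a_i,\hat x}^2-y_i\big|^p\le\E|\eta_1|^p+u\left(\frac{d(T)\ell(T)}{\sqrt N}+\frac{\ell^2(T)}N\right),
\end{equation}
where $p\in(1,2]$ is a specified exponent that tends to $1$ as $N\to\infty$. For fixed $T$, fixed distributions and a fixed large $u$, it asserts that $\|\hat x-x_0\|_2\|\hat x+x_0\|_2\le N^{-1/2+o(1)}$ with probability at least $1/2$.

To see that this is too strong, take $n=1$, $T=[1,2]$ and $x_0=1$, and let all $a_i$ and $\eta_i$ be independent uniform signs. Then $\kappa\equiv1$ and $d(T)\ell(T)=4\sqrt{2/\pi}>3$. Put $\delta=N^{-1/4}$ and $\hat x=\sqrt{1+\delta}$. By Chebyshev's inequality, $\bar\eta=N^{-1}\sum_i\eta_i$ satisfies $|\bar\eta|\le\delta$ with probability at least $1-N^{-1/2}$. On that event, Jensen's inequality gives
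$$
\frac1N\sum_{i=1}^N|\delta-\eta_i|^p\le(1+\delta^2-2\delta\bar\eta)^{p/2}\le1+\frac3{\sqrt N}.
$$
So \eqref{eq:good} holds for every $u\ge1$, although $|\hat x-x_0|\,|\hat x+x_0|=N^{-1/4}$.

The faulty step is in \cite[Section 4.3]{EM}, where $t\mapsto(t^2+(p-1)d^2)^{p/2}-t^p$ is taken to be increasing; for $1<p<2$ and $d\ne0$ it decreases. The stability theorem is not affected. For recovery rates under random noise, see Lecu\'e and Mendelson \cite{LM}.

\section{Connection with Results on Linear Estimation}\label{sec:linear}

The case $v=w$ of Theorem~\ref{thm:product} states that, with probability at least $1-e^{-r^2}$,
\begin{equation}\label{eq:lin}
\sup_{v\in U}\left|\frac{\|Av\|_2^2}{N}-\|v\|_2^2\right|\le\frac{\sqrt2\,\lambda}{\sqrt N}+\frac{\lambda^2}N .
\end{equation}
This is the bound of \cite{MPT,Dir,Bed} for linear functionals, and with $U=T_-$ it gives stability of linear measurements. In the earlier routes \eqref{eq:lin} is the main input; here it is a by-product. The proof of Theorem~\ref{thm:product} also applies to the signed products $\inr{a_i,v}\inr{a_i,w}$, on setting $f_v=\inr{\cdot,v}$.

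Finally, for $N=1$, \eqref{eq:lin} gives $\sup_{v\in U}|\inr{a,v}|\le1+\lambda$. This is the comparison theorem for the linear process $\inr{a,\cdot}$. Any proof of Theorem~\ref{thm:product} must therefore use or reprove that case of Theorem~\ref{thm:tal}. Short recent approaches to the comparison theorem can be found in \cite{Liu,vH,Zad}.

\begin{thebibliography}{99}

\bibitem{AV} P.~Abdalla and R.~Vershynin. On the dimension-free concentration of simple tensors via matrix deviation. arXiv:2506.09333.

\bibitem{BCE} R.~Balan, P.~Casazza and D.~Edidin. On signal reconstruction without phase. \emph{Appl. Comput. Harmon. Anal.} 20 (2006), 345--356.

\bibitem{Bed} W.~Bednorz. Concentration via chaining method and its applications. arXiv:1405.0676.

\bibitem{CSV} E.~J. Cand\`es, T.~Strohmer and V.~Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. \emph{Comm. Pure Appl. Math.} 66 (2013), 1241--1274.

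\bibitem{Dir} S.~Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20 (2015), no.~53.

\bibitem{EM} Y.~C. Eldar and S.~Mendelson. Phase retrieval: stability and recovery guarantees. arXiv:1211.0872, November 2012.

\bibitem{HL} G.~Huang and S.~Li. Geometric characteristics and stable guarantees for phaseless operators and structured matrix restoration. arXiv:2404.17946.

\bibitem{KM} B.~Klartag and S.~Mendelson. Empirical processes and random projections. \emph{J. Funct. Anal.} 225 (2005), 229--245.

\bibitem{KoM} V.~Koltchinskii and S.~Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.} (2015), 12991--13008.

\bibitem{LM} G.~Lecu\'e and S.~Mendelson. Minimax rate of convergence and the performance of ERM in phase recovery. arXiv:1311.5024.

\bibitem{LMPV} C.~Liaw, A.~Mehrabian, Y.~Plan and R.~Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, Springer, 2017. arXiv:1603.00897.

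\bibitem{Liu} J.~Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682.

\bibitem{Men12} S.~Mendelson. Oracle inequalities and the isomorphic method. Preprint, 2012.

\bibitem{Men16} S.~Mendelson. Upper bounds on product and multiplier empirical processes. \emph{Stochastic Process. Appl.} 126 (2016), 3652--3680.

\bibitem{MPT} S.~Mendelson, A.~Pajor and N.~Tomczak-Jaegermann. Reconstruction and subgaussian operators in asymptotic geometric analysis. \emph{Geom. Funct. Anal.} 17 (2007), 1248--1282.

\bibitem{Rud} M.~Rudelson. Random vectors in the isotropic position. \emph{J. Funct. Anal.} 164 (1999), 60--72.

\bibitem{Sch} G.~Schechtman. Two observations regarding embedding subsets of Euclidean spaces in normed spaces. \emph{Adv. Math.} 200 (2006), 125--135.

\bibitem{Tal87} M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159 (1987), 99--149.

\bibitem{Tal14} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

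\bibitem{vH} R.~van Handel. On the subgaussian comparison theorem. arXiv:2512.18588.

\bibitem{Zad} I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321.

\end{thebibliography}

\end{document}
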